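\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Mo}{\mathrm{M}^{*}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{On quasi-conformal incompatibility of satellite copies
of the Mandelbrot set:\\ a three-point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Straightening of polynomial-like maps gives a canonical homeomorphism between any two satellite copies of the Mandelbrot set. Lomonaco and Petersen \cite{LP1} proved that it is not quasi-conformal at the root when the rotation numbers of the copies have different denominators $q$ and $q'$. We give a short proof of their theorem. Quasi-symmetry, tested on triples of parameters, gives an inequality between the powers of the two $\beta$-multipliers. At the root this inequality says that $q'$ divides $q$.
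\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q_c(z)=z^2+c$, with Julia set $J_c$ and filled Julia set $K_c$, and let
$$
\M=\{c\in\C \mid 0\in K_c\}
$$
be the Mandelbrot set. We use \cite{Mi1} as a general reference. Take a hyperbolic component of period $\ell$ and an irreducible rational $p/q$ with $q\geq2$. The boundary point of the component with multiplier $\e^{2\pi ip/q}$ is the root of a \emph{satellite copy} $\M'\subset\M$, and we call $q$ the \emph{denominator} of $\M'$. When $\ell=1$ the copy is denoted $\M_{p/q}$. By the work of Douady and Hubbard \cite{DH}, completed at the root by Ha\"{\i}ssinsky \cite{Ha}, straightening defines a homeomorphism $\chi_{\M'}:\M'\to\M$.

The connectedness locus of the logistic family $\lambda z+z^2$ consists of two halves, exchanged by $\lambda\mapsto2-\lambda$. Each is mapped homeomorphically onto $\M$ by $\lambda\mapsto\lambda/2-\lambda^2/4$. We regard the right half $\M_{0/1}$ as a copy with root $1$, denominator $1$, and this map as its straightening. From now on a \emph{copy} is either a satellite copy or $\M_{0/1}$.

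Lyubich \cite{Ly} showed that straightening is quasi-conformal outside any neighborhood of the root, and suggested that an entire satellite copy should be quasi-conformally equivalent to $\M_{0/1}$. Lomonaco and Petersen \cite{LP1} found that the denominator is an obstruction. Here is their theorem, stated for copies attached to arbitrary hyperbolic components.

\begin{theorem}[Lomonaco--Petersen]\label{main}
Let $\M'$ and $\M''$ be copies with denominators $q\neq q'$. Then no quasi-conformal map defined on a neighborhood of the root of $\M'$ agrees there with
$$
\xi=\chi_{\M''}^{-1}\circ\chi_{\M'}:\M'\longrightarrow\M''.
$$
This applies in particular to $\xi:\M_{p/q}\to\M_{p'/q'}$, and to the homeomorphism from any satellite copy to half the logistic Mandelbrot set.
\end{theorem}

The same authors have since shown that $\xi$ does extend quasi-conformally when $q=q'$, see \cite{LP2}.

The proof in \cite{LP1}, the only earlier one we know of, has two parts. The first bounds the dilatation at certain Misiurewicz parameters from below, in terms of the hyperbolic distance between the logarithms of the $\beta$-multipliers $\sigma$ and $\tau$ of the two renormalizations. It uses holomorphic motions, isotopy classes of rays, and a non-compact version of Teichm\"uller's theorem for tori. The second shows that this distance is unbounded. It uses a second order expansion at the root, the Buff--Epstein inequality for the r\'esidu it\'eratif, and the Yoccoz inequality.

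Our proof replaces the hyperbolic distance by a cruder observation: if $\xi$ is quasi-symmetric and $\sigma^j$ is close to $1$, then $\tau^j$ is close to $1$, uniformly in $j$. This follows by looking at three points. It passes by continuity from Misiurewicz parameters to the boundary of the main component of the copy, and there a first order computation finishes the proof. None of the tools just listed is needed. We do not recover the sharp dilatation bound that \cite{LP1} obtains along the way.

We keep from \cite{LP1} the idea of testing $\xi$ on sequences converging to a parameter whose critical orbit falls on the $\beta$-fixed point, and the use of the multiplier relation at the root. Geometric convergence of such sequences is classical; see Eckmann and Epstein \cite{EE}, Douady and Hubbard \cite[Ch.~V]{DH} and Tan Lei \cite{TL}, and the short treatment by Kawahira \cite{Ka}. Inou \cite{In}, following \cite[Ch.~III]{DH}, also derives constraints on multipliers from regularity of straightening, using the compactness and uniqueness of conjugacies that lie behind Lemma~\ref{cont} below.

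\section{Outline of the Proof of the main Theorem}

An injective map $h:X\to\C$, $X\subset\C$, is \emph{$\eta$-quasi-symmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if
\begin{equation}\label{qs}
\left|\frac{h(y)-h(x)}{h(z)-h(x)}\right|
\leq\eta\left(\left|\frac{y-x}{z-x}\right|\right)
\qquad\text{for all distinct }x,y,z\in X.
\end{equation}
The inverse of a quasi-symmetric map is quasi-symmetric, and a quasi-conformal map is quasi-symmetric on a small disk about any point of its domain \cite[Prop.~10.6, Thm.~11.14]{He}. So Theorem~\ref{main} is a consequence of the following statement, which involves no extension of $\xi$.

\begin{theorem}\label{mainqs}
Let $\M'$ and $\M''$ be copies with denominators $q$ and $q'$. If $\xi$ is quasi-symmetric on a relative neighborhood of the root in $\M'$, then $q=q'$.
\end{theorem}

We parametrize both copies by $c\in\M$, writing
$$
a(c)=\chi_{\M'}^{-1}(c),\qquad b(c)=\chi_{\M''}^{-1}(c),
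\qquad\text{so that}\quad\xi(a(c))=b(c).
$$
The roots correspond to $c=1/4$. Put $\Mo=\M\setminus\{1/4\}$. On the domain $\C\setminus[1/4,\infty)$, which contains $\Mo$, the fixed points
$$
\alpha(c)=\tfrac12\bigl(1-\sqrt{1-4c}\,\bigr),\qquad
\beta(c)=\tfrac12\bigl(1+\sqrt{1-4c}\,\bigr)
$$
of $Q_c$ are holomorphic (we take the principal square root), and $\beta(c)$ is repelling.

If $\M'$ is attached to a component of period $\ell$, put $F_a=Q_a^{\ell}$. If $\M'=\M_{0/1}$, put $F_a=Q_{a/2-a^2/4}$, which is conjugate to $az+z^2$ by a translation. In both cases put $f_a=F_a^q$. For $c\in\Mo$ the map $f_{a(c)}$ has a quadratic-like restriction around $0$, its \emph{renormalization}, which is hybrid equivalent to $Q_c$. By a \emph{conjugacy} from $Q_c$ to $f_{a(c)}$ we mean a quasi-conformal conjugacy to this restriction, defined near $K_c$ and taking $K_c$ onto the filled Julia set of the restriction. It necessarily fixes the critical point $0$. The following lemma is standard, and we include its proof.

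\begin{lemma}\label{cont}
For $c\in\Mo$, all conjugacies from $Q_c$ to $f_{a(c)}$ have the same restriction $\phi_c$ to $J_c$. The map $(c,z)\mapsto\phi_c(z)$ is continuous on $\{(c,z)\mid c\in\Mo,\ z\in J_c\}$.
\end{lemma}

Let $\sigma(c)$ be the multiplier of the fixed point $\phi_c(\beta(c))$ of $f_{a(c)}$, and let $\tau(c)$ be the corresponding multiplier for $\M''$. By the lemma, $\sigma$ and $\tau$ are continuous on $\Mo$. They have modulus greater than $1$, because being repelling is a topological property.

Call $c^*\in\Mo$ \emph{prefixed} if $Q_{c^*}^m(0)=\beta(c^*)$ for some $m$. Such a parameter is the limit of a sequence that is asymptotically geometric in both copies.

\begin{proposition}\label{geom}
If $c^*$ is prefixed, there are a sequence $c_k\to c^*$ in $\Mo$ and constants $A,B\neq0$ such that
$$
\sigma(c^*)^k\bigl(a(c_k)-a(c^*)\bigr)\to A,\qquad
\tau(c^*)^k\bigl(b(c_k)-b(c^*)\bigr)\to B.
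$$
\end{proposition}

We need no control of $A$, $B$ or the speed of convergence as $c^*$ approaches $1/4$. They all disappear when we apply \eqref{qs} to the parameters corresponding to $c_{k+j}$, $c_k$, $c^*$ and let $k\to\infty$. Since prefixed parameters are dense in $\partial\M$, this gives:

\begin{corollary}\label{powers}
Let $W$ be relatively open in $\M$, and let $\xi$ be $\eta$-quasi-symmetric on $a(W)$. Then for all $c\in W\cap\partial\M$, $c\neq1/4$, and all integers $j\geq1$,
\begin{equation}\label{key}
|\tau(c)^j-1|\leq\eta\bigl(|\sigma(c)^j-1|\bigr).
\end{equation}
\end{corollary}

For $n\geq2$ let $\rho_n=\e^{2\pi i/n}$, and let $\gamma_n=\rho_n/2-\rho_n^2/4$ be the point of the main cardioid at which $\alpha$ has multiplier $\rho_n$. Then $\gamma_n\in\partial\M\setminus\{1/4\}$ and $\gamma_n\to1/4$. The denominators can be read off along this sequence.

\begin{proposition}\label{root}
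As $n\to\infty$,
$$
\sigma(\gamma_n)^n\to\e^{-2\pi i/q}\qquad\text{and}\qquad
\tau(\gamma_n)^n\to\e^{-2\pi i/q'}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{mainqs}]
Corollary~\ref{powers} applies with $W$ a neighborhood of $1/4$ in $\M$. Take $c=\gamma_n$ and $j=qn$ in \eqref{key}, and let $n\to\infty$. By Proposition~\ref{root},
$$
|\e^{-2\pi iq/q'}-1|\leq\eta(0)=0.
$$
Thus $q'$ divides $q$. The same argument for $\xi^{-1}$ shows that $q$ divides $q'$.
\end{proof}

\section{Proofs}

\subsection{Classical results}

Besides textbook material we use three classical facts. Each concerns a single copy or the family $Q_c$ itself. For $\M_{0/1}$ the first and the third are immediate, since then $f_{a(c)}=Q_c$.

\medskip\noindent
\textbf{(S) Straightening} (\cite[Ch.~II]{DH}, \cite{Ha}). The map $c\mapsto a(c)$ is a homeomorphism of $\M$ onto $\M'$. Near each point of $\M'$ other than the root, the renormalizations belong to an analytic family of quadratic-like restrictions of the maps $f_a$. If $c_k\to c$ in $\Mo$, then along a subsequence there are conjugacies from $Q_{c_k}$ to $f_{a(c_k)}$ which converge, uniformly on a neighborhood of $K_c$, to a conjugacy from $Q_c$ to $f_{a(c)}$.

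The last assertion is the lemma of \cite[Ch.~II, \S7]{DH}, also recalled in \cite[Lemma~3.3]{In}. It is stated there for the inverse maps, which is equivalent because the limit is a homeomorphism.

\medskip\noindent
\textbf{(T) Transversality} (\cite[Ch.~V, Lemma~1, p.~333]{DH}). Suppose that $Q_{a^*}^N(0)$ is a repelling periodic point of $Q_{a^*}$, and let $z(a)$ be its holomorphic continuation as a periodic point of $Q_a$. Then $a\mapsto Q_a^N(0)-z(a)$ has a simple zero at $a^*$.

The same holds in the logistic parameter, because $a\mapsto a/2-a^2/4$ is locally conformal for $a\neq1$.

\medskip\noindent
\textbf{(B) Bifurcation at the root} (see \cite[\S\S4, 6, 8]{Mi2}). At the root $a_0=a(1/4)$ the map $F_{a_0}$ has a fixed point $z_0$ whose multiplicity as a fixed point of $f_{a_0}$ is $q+1$. For $c\neq1/4$ on or inside the main cardioid, let $\alpha'(c)$ and $\beta'(c)$ be the fixed points of the renormalization corresponding to $\alpha(c)$ and $\beta(c)$. Under $F_{a(c)}$ the point $\beta'(c)$ is fixed and $\alpha'(c)$ has exact period $q$. Both tend to $z_0$ as $c\to1/4$.

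Moreover, the multiplier of $f_{a(c)}$ at $\alpha'(c)$ equals that of $Q_c$ at $\alpha(c)$. Inside the cardioid this holds because a hybrid conjugacy is conformal on the interior of $K_c$, and on the cardioid it follows by continuity.

\subsection{Proof of Lemma~\ref{cont}}

Two conjugacies differ by a quasi-conformal map $h$, defined near $K_c$, which preserves $K_c$ and commutes with $Q_c$. Let $\psi:\{|\zeta|>1\}\to\C\setminus K_c$ be the inverse B\"ottcher map. The quasi-conformal map $\hat h=\psi^{-1}\circ h\circ\psi$ extends continuously to the unit circle, on which it is an orientation preserving homeomorphism commuting with $\zeta\mapsto\zeta^2$. It therefore fixes $1$ and permutes the $2^n$-th roots of unity, preserving their cyclic order. So it fixes them all and is the identity on the circle.

Suppose an external ray lands at $z$. Then $\psi$ has limit $z$ along a radius, and limit $h(z)$ along the image of this radius under $\hat h$. The two curves end at the same point of the circle, so $h(z)=z$ by Lindel\"of's theorem. Landing points are dense in $J_c$, hence $h$ is the identity on $J_c$.

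Now let $(c_k,z_k)\to(c,z)$ in the set of the lemma. By (S) and the uniqueness just proved, every subsequence of $\phi_{c_k}(z_k)$ has a further subsequence converging to $\phi_c(z)$. This proves continuity.\qed

\subsection{Proof of Proposition~\ref{geom}}

Let $Q_{c^*}^m(0)=\beta(c^*)$ and $a^*=a(c^*)$. The point $f_{a^*}^m(0)=\phi_{c^*}(\beta(c^*))$ continues holomorphically to a fixed point $z(a)$ of $f_a$. Its multiplier $s(a)$ satisfies $s(a^*)=\sigma(c^*)$, and $|s(a)|\geq r$ near $a^*$ for some $r>1$. K{\oe}nigs' theorem with parameters \cite[\S8]{Mi1} gives a disk $V$ about $z(a^*)$ and, for $a$ near $a^*$, univalent maps $\kappa_a:V\to\C$, holomorphic in $a$, such that
$$
\kappa_a(z(a))=0,\qquad
\kappa_a(f_a(z))=s(a)\,\kappa_a(z)\quad\text{whenever }z,f_a(z)\in V.
$$
By (T), the function $u(a)=\kappa_a(f_a^m(0))$ has a simple zero at $a^*$.

\medskip\noindent\emph{Choice of the sequence.}
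Take a disk $\Delta$ centered at $\beta(c^*)$ so small that, for $c$ near $c^*$:
\begin{itemize}
\item the branch $g_c$ of $Q_c^{-1}$ fixing $\beta(c)$ maps $\Delta$ into itself and is a contraction, uniformly in $c$;
\item if $c\in\Mo$, then $\phi_c(\Delta\cap J_c)\subset V$, and the corresponding inclusion holds for $\M''$.
\end{itemize}
The second condition can be met by Lemma~\ref{cont}. Choose a repelling periodic point $y(c^*)\neq\beta(c^*)$ of $Q_{c^*}$ in $\Delta$, and let $y(c)$ be its holomorphic continuation. As $k\to\infty$, the holomorphic functions
$$
c\longmapsto Q_c^m(0)-g_c^k(y(c))
$$
converge uniformly near $c^*$ to $Q_c^m(0)-\beta(c)$, which has an isolated zero at $c^*$ by (T). By Hurwitz's theorem they have zeros $c_k$, for large $k$, with $c_k\to c^*$. The critical orbit of $Q_{c_k}$ falls on the repelling cycle of $y(c_k)$, so $c_k\in\Mo$ and
$$
Q_{c_k}^{m+i}(0)=g_{c_k}^{k-i}(y(c_k))\in\Delta\cap J_{c_k},\qquad0\leq i\leq k.
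$$

\noindent\emph{Asymptotics.}
Put $a_k=a(c_k)$, so that $a_k\to a^*$. Applying $\phi_{c_k}$, we see that the points $f_{a_k}^{m+i}(0)$, $0\leq i\leq k$, lie in $V$, and that the last of them is $\phi_{c_k}(y(c_k))$. Hence, by Lemma~\ref{cont},
$$
s(a_k)^k\,u(a_k)=\kappa_{a_k}\bigl(\phi_{c_k}(y(c_k))\bigr)
\longrightarrow w:=\kappa_{a^*}\bigl(\phi_{c^*}(y(c^*))\bigr).
$$
Here $w\neq0$, because $y(c^*)\neq\beta(c^*)$. It follows that
$$
s(a_k)^k(a_k-a^*)\longrightarrow A:=w/u'(a^*)\neq0.
$$
In particular $a_k-a^*=O(r^{-k})$. Thus $s(a_k)/s(a^*)=1+O(r^{-k})$, and the $k$-th power of this ratio tends to $1$. Therefore $\sigma(c^*)^k(a_k-a^*)\to A$. The same computation, with the same sequence $c_k$, applies to $\M''$.\qed

\subsection{Proof of Corollary~\ref{powers}}

First let $c^*\in W$ be prefixed, and let $c_k$ be given by Proposition~\ref{geom}. For fixed $j$ and $k\to\infty$,
$$
\frac{a(c_k)-a(c_{k+j})}{a(c^*)-a(c_{k+j})}
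=1-\frac{a(c_k)-a(c^*)}{a(c_{k+j})-a(c^*)}
\longrightarrow1-\sigma(c^*)^j.
$$
The same ratio with $b$ in place of $a$ tends to $1-\tau(c^*)^j$. For large $k$ the three parameters are distinct and lie in $W$, so \eqref{qs} gives \eqref{key} at $c^*$.

Both sides of \eqref{key} are continuous on $\Mo$. It thus remains to find a prefixed parameter in every disk $D\subset\C\setminus[1/4,\infty)$ centered at a point of $\partial\M$. If there were none, the holomorphic functions $Q_c^m(0)/\beta(c)$, $m\geq1$, would omit the value $1$ on $D$. They would also omit $-1$, since $Q_c(-\beta(c))=\beta(c)$. By Montel's theorem they would form a normal family. This is impossible: they are bounded at the center of $D$ and tend to $\infty$ on the non-empty set $D\setminus\M$.\qed

\subsection{Proof of Proposition~\ref{root}}

It suffices to treat $\M'$. Write $\sigma_n=\sigma(\gamma_n)$. With the notation of (B), choose a closed disk $D$ about $z_0$ containing no other fixed point of $f_{a_0}$. For large $n$, Rouch\'e's theorem shows that $f_{a(\gamma_n)}$ has $q+1$ fixed points in $D$, counted with multiplicity, and none on $\partial D$. By (B) these are $\beta'(\gamma_n)$, with multiplier $\sigma_n$, and the $q$ points of the $F_{a(\gamma_n)}$-orbit of $\alpha'(\gamma_n)$, each with multiplier $\rho_n$. The residue theorem gives
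$$
\frac1{1-\sigma_n}+\frac q{1-\rho_n}
=\frac1{2\pi i}\oint_{\partial D}\frac{dz}{z-f_{a(\gamma_n)}(z)}.
$$
The right hand side is bounded, because $a(\gamma_n)\to a_0$. Divide by $n$ and use $n(\rho_n-1)\to2\pi i$. We obtain $n(\sigma_n-1)\to-2\pi i/q$, and hence $\sigma_n^n\to\e^{-2\pi i/q}$.\qed

\end{document}
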